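# Representation stability for general linear and symplectic groups by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patzt proved that finitely generated rational VIC-modules and SI-modules are noetherian and uniformly representation stable. He deduced two conjectures of Church and Farb on Torelli groups. We give a short proof of these results. We take coinvariants under a maximal unipotent subgroup, and one step of block Gaussian elimination shows that their transition maps are eventually surjective. The rest is a dimension count.

## 1. Introduction

### Definitions

Let $k$ be a field of characteristic zero. We treat two categories together. Each has objects $E_0,E_1,\dots$, and we put $G_n=\operatorname{Aut}(E_n)$.

* **VIC.** Here $E_n=k^n$ and $G_n=\mathrm{GL}_n(k)$. A morphism $E_m\to E_n$ is a pair of linear maps $X\colon E_m\to E_n$ and $Y\colon E_n\to E_m$ with $YX=1$. Equivalently, it is an injection $X$ with a chosen complement $\ker Y$.
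* **SI.** Here $E_n=k^{2n}$ is symplectic, with hyperbolic pairs $(e_1,e_2),(e_3,e_4),\dots$, and $G_n=\mathrm{Sp}_{2n}(k)$. A morphism is a linear map $X$ preserving the forms.

For $m\le n$, let $\iota_{m,n}\colon E_m\to E_n$ be the standard morphism. Extending a basis, or a symplectic basis, shows that every morphism $E_m\to E_n$ equals $g\iota_{m,n}$ for some $g\in G_n$.

A *module* is a functor $V$ from one of these categories to $k$-vector spaces. It gives $G_n$-representations $V_n=V(E_n)$ and $G_n$-equivariant maps $\phi_n=V(\iota_{n,n+1})$. It is *rational* if each $V_n$ is a union of finite-dimensional algebraic representations. It is *generated in ranks $\le m$* if, for each $n\ge m$, the vectors $g\iota_{m,n}v$ with $g\in G_n$ and $v\in V_m$ span $V_n$.

The *label* of a weight $\mu\in\mathbb Z^n$ is the multiset of its nonzero entries. An irreducible representation of $G_n$ is determined by the label of its highest weight. This is the usual indexing: by a pair of partitions for $\mathrm{GL}_n$, recording the positive and negative entries, and by one partition for $\mathrm{Sp}_{2n}$. Let $c_\lambda(V_n)$ be the multiplicity in $V_n$ of the irreducible with label $\lambda$, taken to be zero if there is no such irreducible.

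Following Church and Farb [CF], $V$ is *uniformly representation stable* if, for all sufficiently large $n$:

1. $\phi_n$ is injective;
2. the $G_{n+1}$-translates of $\phi_n(V_n)$ span $V_{n+1}$;
3. $c_\lambda(V_{n+1})=c_\lambda(V_n)$ for every $\lambda$.

### Results

**Theorem 1.** *Let $V$ be a rational VIC-module or SI-module.*

*(a) $V$ is finitely generated if and only if it is uniformly representation stable and every $V_n$ is finite-dimensional.*

*(b) If $V$ is finitely generated, so is every submodule of $V$.*

*(c) If $V$ is generated in ranks $\le m$, then $c_\lambda(V_{n+1})\le c_\lambda(V_n)$ for all $\lambda$ and all $n\ge 2m$.*

For the application take $k=\mathbb Q$. Let $\Gamma_n$ be one of the Torelli groups

$$\mathrm{IA}_n=\ker\big(\operatorname{Aut}(F_n)\to \mathrm{GL}_n(\mathbb Z)\big),\qquad \mathcal I_{n,1}=\ker\big(\operatorname{Mod}(\Sigma_{n,1})\to \mathrm{Sp}_{2n}(\mathbb Z)\big),$$

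where $\Sigma_{n,1}$ is the surface of genus $n$ with one boundary component. We use VIC in the first case and SI in the second.

The group $\Gamma_n$ acts on the free group $F=F_n$ or $F=\pi_1(\Sigma_{n,1})$. Write $\gamma_i$ for the lower central series. The *Johnson filtration* term $\alpha_i\Gamma_n$ is the kernel of the action of $\Gamma_n$ on $F/\gamma_{i+1}F$. For $\nu\in\{\gamma,\alpha\}$, conjugation makes

$$\operatorname{gr}^\nu_i\Gamma_n=(\nu_i\Gamma_n/\nu_{i+1}\Gamma_n)\otimes\mathbb Q$$

a representation of $G_n(\mathbb Z)$. Extension by the identity gives stabilization maps $\Gamma_n\to\Gamma_{n+1}$.

By convention, we replace $\operatorname{gr}_i^\gamma\mathcal I_{n,1}$ by $0$ for $n<3$. This has no effect on stability. It is needed because $H_1(\mathcal I_{2,1};\mathbb Q)$ is infinite-dimensional [Me].

**Theorem 2.** *Fix either family $\Gamma_n$, either filtration $\nu$, and $i\ge1$. The $G_n(\mathbb Z)$-actions and stabilization maps on the spaces $\operatorname{gr}^\nu_i\Gamma_n$ extend to the structure of a finitely generated rational module. In particular, these spaces form a uniformly representation stable sequence of rational $G_n$-representations.*

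### Previous work and what is new

Theorem 1(a),(b) is due to Patzt [P, Theorems A–D]. So is the last sentence of Theorem 2 [P, Theorems E–I], which Church and Farb had conjectured for the lower central series. The model for Theorem 1 is the theory of FI-modules of Church, Ellenberg and Farb [CEF]. Putman and Sam [PS] proved noetherianity for VIC and SI over finite rings, and Djament [D] proved noetherianity results for polynomial functors. Harman [H] extended Patzt's general linear results to pointwise finite-dimensional $\mathrm{VIC}(\mathbb Z)$-modules. His proof of noetherianity follows Patzt's.

Patzt's proof uses coinvariants under the subgroups $G_{n-a}$. To recover multiplicities from these, it needs one-step branching rules, Littlewood–Richardson branching formulas, the Koike–Terada modification rules and a filtration by partition size. It also needs an analysis of double cosets. The applications further use stability of tensor products and plethysms, the homology of free Lie algebras, and finite generation theorems from [CEF] and [CP].

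**The new contribution is a proof that uses none of these tools.** The only inputs to Theorem 1 are the three textbook facts (F1)–(F3) below, each about a single group $G_n$. The proof also gives two refinements.

* The range $n\ge2m$ in Theorem 1(c) is sharp. Patzt's argument gives $n\ge 2m+\ell(\lambda)$, where $\ell(\lambda)$ is the number of entries of $\lambda$.
* For $\mathrm{IA}_n$, Theorem 2 gives a VIC-module structure in all ranks. In [P] it is constructed only after discarding small ranks.

The strategy of applying an exact coinvariant functor to reduce to linear algebra comes from [CEF] and [P]. What changes here is the functor. The maps $\phi_n$ need not preserve highest weight *vectors*, but they do induce maps on highest weight *quotients*. Lemma 4 is an elementary instance of the familiar idea of slicing a unipotent action, as in the local structure theorem of [BLV].

## 2. Unipotent coinvariants

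In both cases, order the basis of $E_n$ with the odd indices increasing and then the even indices decreasing:

$$e_1,\ e_3,\ e_5,\ \dots,\ e_6,\ e_4,\ e_2 .$$

Thus passing from $E_n$ to $E_{n+1}$ inserts the new vectors in the middle. In this order, the upper triangular elements of $G_n$ form a Borel subgroup, which we use to define highest weights. Let $U_n\subset G_n$ be the group of *lower* unitriangular elements. Then $U_n\subset U_{n+1}$.

Let $D_n=(k^\times)^n$ be the diagonal torus. Its $j$th coordinate $t$ multiplies $e_j$ by $t$ in the linear case. In the symplectic case it multiplies $e_{2j-1}$ by $t$ and $e_{2j}$ by $t^{-1}$.

We use the following standard facts. See [Mi, Chapter 22] for the first two and [B, Corollary 18.3] for the density in the third.

* **(F1)** Every rational representation of $G_n$ is a direct sum of finite-dimensional irreducibles.
* **(F2)** An irreducible $L$ is determined by its highest weight $\mu$. Its space of $U_n$-coinvariants is one-dimensional, of weight $\mu$. Dually, the $U_n$-invariants of $L^*$ form its lowest weight line.
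* **(F3)** The regular functions on $G_n$ form an integral domain, since the algebraic group is connected and its $k$-points are Zariski dense.

For a rational $G_n$-representation $M$, write

$$\overline M=M/\operatorname{span}\{uv-v: u\in U_n,\ v\in M\}.$$

By (F1), the functor $M\mapsto\overline M$ is exact. By (F1) and (F2), $\overline M=0$ only if $M=0$, and $c_\lambda(M)$ is the total dimension of the weight spaces of $\overline M$ with label $\lambda$.

For a rational module $V$, the inclusions $U_n\subset U_{n+1}$ give maps

$$\overline\phi_n\colon\overline V_n\longrightarrow\overline V_{n+1}.$$

The last factor of $D_{n+1}=D_n\times k^\times$ fixes the morphism $\iota_{n,n+1}$, so it acts trivially on $\phi_n(V_n)$. Hence $\overline\phi_n$ maps the $\mu$-weight space into the $(\mu,0)$-weight space. In particular, **$\overline\phi_n$ preserves labels**.

**Lemma 3.** *If $\overline\phi_n$ is bijective, then conditions 1–3 of stability hold at $n$.*

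*Proof.* Let $K=\ker\phi_n$. By exactness, $\overline K$ embeds in $\ker\overline\phi_n=0$, so $K=0$.

Let $Q$ be the quotient of $V_{n+1}$ by the subrepresentation generated by $\phi_n(V_n)$. The composite $\overline V_n\to\overline V_{n+1}\to\overline Q$ is both zero and surjective, so $Q=0$.

Condition 3 holds because $\overline\phi_n$ preserves labels. ∎

## 3. Gaussian elimination

The next lemma says that $U_n$ can move a generic copy of $E_m$ into $E_{2m}$.

**Lemma 4.** *Let $n\ge2m$. There is a nonzero regular function $\Delta$ on $G_n$ with the following property: if $\Delta(g)\ne0$, then $ug\iota_{m,n}$ factors through $\iota_{2m,n}$ for some $u\in U_n$.*

*Proof.* Let $d=\dim E_m$. Write $E_n=B_1\oplus B_2\oplus B_3$, where $B_1$ has basis $e_1,e_3,\dots,e_{2d-1}$, where $B_3$ has basis $e_2,e_4,\dots,e_{2d}$, and where $B_2$ is spanned by the remaining basis vectors. These are the first, middle and last segments of our order, and $B_1\oplus B_3=E_{2m}$. Consider block matrices

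$$u=\begin{pmatrix}1&0&0\\ a&1&0\\ c&b&1\end{pmatrix},\qquad u^{-1}=\begin{pmatrix}1&0&0\\ -a&1&0\\ ba-c&-b&1\end{pmatrix}.$$

Such a matrix lies in $U_n$ whenever it lies in $G_n$.

*Linear case.* Write $g\iota_{m,n}=(X,Y)$, where $X$ has block rows $X_1,X_2,X_3$ and $Y$ has block columns $Y_1,Y_2,Y_3$. Put $\Delta(g)=\det X_1\det Y_3$. This function is nonzero, because there is a morphism with $X_1=Y_1=Y_3=1$ and all other blocks zero.

If $\Delta(g)\neq0$, take

$$a=-X_2X_1^{-1},\qquad b=Y_3^{-1}Y_2,\qquad c=0.$$

The middle blocks of $ug\iota_{m,n}=(uX,Yu^{-1})$ are $aX_1+X_2=0$ and $Y_2-Y_3b=0$. So this morphism factors through $\iota_{2m,n}$.

*Symplectic case.* Let $\Omega$ and $\Omega'$ be the Gram matrices of $B_2$ and $E_m$. The Gram matrix of $E_n$ is

$$J=\begin{pmatrix}0&0&1\\0&\Omega&0\\-1&0&0\end{pmatrix}.$$

Write $g\iota_{m,n}=X$, with block rows $X_1,X_2,X_3$, and put $\Delta(g)=\det X_1$. This function is nonzero, because the choice $X_1=1$, $X_2=0$, $X_3=\frac12\Omega'$ satisfies $X^{\mathsf T}JX=\Omega'$ and so is a morphism.

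If $\Delta(g)\ne0$, take

$$a=-X_2X_1^{-1},\qquad b=-a^{\mathsf T}\Omega,\qquad c=-\tfrac12a^{\mathsf T}\Omega a .$$

Since $\Omega^{\mathsf T}=-\Omega$, we have

$$u^{\mathsf T}Ju-J=\begin{pmatrix}c-c^{\mathsf T}+a^{\mathsf T}\Omega a&b+a^{\mathsf T}\Omega&0\\ \Omega a-b^{\mathsf T}&0&0\\0&0&0\end{pmatrix}=0,$$

so $u\in U_n$. The middle block of $uX$ is $aX_1+X_2=0$, so $uX$ factors through $\iota_{2m,n}$. ∎

**Proposition 5.** *If $V$ is rational and generated in ranks $\le m$, then $\overline\phi_n$ is surjective for all $n\ge2m$.*

*Proof.* It suffices to show that $\overline V_{2m}\to\overline V_n$ is surjective for every $n\ge2m$. Let $f$ be a $U_n$-invariant linear form on $V_n$ that vanishes on the image of $V_{2m}$. We must show that $f=0$.

Fix $v\in V_m$. Since $V_n$ is rational, $h(g)=f(g\iota_{m,n}v)$ is a regular function on $G_n$. If $\Delta(g)\ne0$, then with $u$ as in Lemma 4,

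$$h(g)=f(ug\iota_{m,n}v)=0.$$

Thus $h\Delta=0$, and $h=0$ by (F3). The vectors $g\iota_{m,n}v$ span $V_n$, so $f=0$. ∎

## 4. Proof of Theorem 1

Part (c) follows from Proposition 5, because $\overline\phi_n$ preserves labels.

(a) Suppose $V$ is finitely generated, say in ranks $\le m$. Each $V_n$ is generated as a $G_n$-representation by the standard images of the generators of rank at most $n$. Being rational, it is therefore finite-dimensional. By Proposition 5,

$$\overline V_{2m}\twoheadrightarrow\overline V_{2m+1}\twoheadrightarrow\overline V_{2m+2}\twoheadrightarrow\cdots$$

is a sequence of surjections between finite-dimensional spaces. So these maps are bijective from some rank $N$ on, and $V$ is uniformly representation stable by Lemma 3.

Conversely, suppose condition 2 holds for $n\ge N$ and every $V_n$ is finite-dimensional. Then bases of $V_0,\dots,V_N$ form a finite generating set.

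(b) Let $V$ be finitely generated, with $\overline\phi_n$ bijective for $n\ge N$, and let $W\subset V$ be a submodule. Use these bijections to identify $\overline V_n$ with $\overline V_N$ for $n\geq N$. By exactness, we obtain an increasing chain

$$\overline W_N\subset\overline W_{N+1}\subset\cdots\subset\overline V_N .$$

It is eventually constant, since $\overline V_N$ is finite-dimensional. By Lemma 3, $W$ is uniformly representation stable. By (a), it is finitely generated. ∎

## 5. Proof of Theorem 2

Now let $k=\mathbb Q$. Define a rational module by

$$T^{p,q}_n=E_n^{\otimes p}\otimes(E_n^*)^{\otimes q}.$$

A morphism acts by $X$ on the first $p$ factors and by the dual of $Y$ on the others. In the symplectic case, $Y$ means the left inverse of $X$ that kills the orthogonal complement of its image.

A basis tensor involves at most $p+q$ indices. So, after permuting basis vectors or hyperbolic pairs, it comes from rank at most $p+q$. Hence $T^{p,q}$ is finitely generated.

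**Lemma 6.** *Let $W_n\subset T_n^{p,q}$ be $G_n(\mathbb Z)$-stable subspaces with $\phi_n(W_n)\subset W_{n+1}$. Then they form a finitely generated rational submodule of $T^{p,q}$.*

*Proof.* The stabilizer of $W_n$ is a closed algebraic subgroup. It contains the integer points of each root subgroup, and hence each whole root subgroup. So it contains $\mathrm{SL}_n$ or $\mathrm{Sp}_{2n}$, respectively. In the linear case it also contains the scalars, since a scalar $t$ acts by $t^{p-q}$. The scalars and $\mathrm{SL}_n$ generate $\mathrm{GL}_n$ as an algebraic group.

Thus $W_n$ is $G_n$-stable in both cases. Since every morphism has the form $g\iota_{m,n}$, the $W_n$ form a submodule. It is finitely generated by Theorem 1(b). ∎

We need two classical facts about Torelli groups, both also used in [P]. Identify $H_1(F;\mathbb Q)$ with $E_n$.

* **(T1)** For $f\in\alpha_i\Gamma_n$, the formula $[x]\mapsto[f(x)x^{-1}]$ defines a linear map
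$$E_n\longrightarrow(\gamma_{i+1}F/\gamma_{i+2}F)\otimes\mathbb Q\subset E_n^{\otimes(i+1)},$$
where the inclusion is that of the free Lie algebra in the tensor algebra. This gives a $G_n(\mathbb Z)$-equivariant injection $\tau_i\colon\operatorname{gr}_i^\alpha\Gamma_n\to T_n^{i+1,1}$, the *Johnson homomorphism* [S].
* **(T2)** The map $H_1(\Gamma_n;\mathbb Q)\to T_n^{2,1}$ induced by $\tau_1$ is injective for $\mathrm{IA}_n$ with any $n$, and for $\mathcal I_{n,1}$ with $n\ge3$. For $\mathrm{IA}_n$, Magnus's generators [Ma] have linearly independent images; see [K, Theorem 6.1]. For $\mathcal I_{n,1}$ this is Johnson's theorem [J].

*The Johnson filtration.* The stabilization of $f$ acts as $f$ on the old free generators and fixes the new ones. For surfaces, view $\Sigma_{n+1,1}$ as the boundary connected sum of $\Sigma_{n,1}$ and $\Sigma_{1,1}$. The formula in (T1) then shows that $\tau_i$ commutes with stabilization. Lemma 6, applied to the images of $\tau_i$, proves Theorem 2 for $\nu=\alpha$.

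*The lower central series.* Let $A_n=\operatorname{gr}_1^\gamma\Gamma_n$. This is $H_1(\Gamma_n;\mathbb Q)$, except that it is zero for surfaces of genus less than $3$. By (T2) and Lemma 6, the spaces $A_n^{\otimes i}$ form a finitely generated rational submodule $A^{\otimes i}$ of $T^{2i,i}$.

The iterated commutator defines a surjection

$$A_n^{\otimes i}\longrightarrow\operatorname{gr}_i^\gamma\Gamma_n,\qquad x_1\otimes\dots\otimes x_i\longmapsto[x_1,[x_2,\dots,[x_{i-1},x_i]\dots]].$$

It is natural for group homomorphisms, so it is $G_n(\mathbb Z)$-equivariant and commutes with stabilization. By Lemma 6, its kernels form a submodule $K\subset A^{\otimes i}$. The quotient $A^{\otimes i}/K$ is the required finitely generated rational module.

For both filtrations, uniform representation stability now follows from Theorem 1(a). ∎

## 6. Complements

**Infinite multiplicities.** Theorem 1(c) does not assume finite-dimensionality, and a nonincreasing sequence of cardinals is eventually constant. This recovers Patzt's further result that each multiplicity stabilizes in any rational module generated in finite rank.

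**Sharpness.** For $m\ge1$, consider the VIC-module $\bigwedge^mE_n\otimes\bigwedge^mE_n^*$ and the SI-module $\bigwedge^{2m}E_n$. Both are generated in ranks $\le m$, because a generic decomposable tensor comes from rank $m$. In rank $2m$ they have constituents with labels $(1^m,(-1)^m)$ and $(1^{2m})$, respectively. These labels cannot occur in rank $2m-1$, so the bound in Theorem 1(c) cannot be lowered.

**Uniqueness of the extension.** Any two uniformly stable rational extensions of the $G_n(\mathbb Z)$-actions in Theorem 2 agree for large $n$. Indeed, they agree on $\mathrm{Sp}_{2n}$ or $\mathrm{SL}_n$ by the density argument of Lemma 6. In the linear case only finitely many labels occur. So for large $n$, every highest weight in either extension has middle entry $\mu_n=0$. Two such weights that differ by a multiple of $(1,\dots,1)$ are equal. Hence the scalars act by the same character on each $\mathrm{SL}_n$-isotypic component in both extensions. In particular, our extensions agree with Patzt's for large $n$.

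## References

[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BLV] M. Brion, D. Luna, Th. Vust, Espaces homogènes sphériques, *Invent. Math.* 84 (1986).

[CEF] T. Church, J. Ellenberg, B. Farb, FI-modules and stability for representations of symmetric groups, *Duke Math. J.* 164 (2015).

[CF] T. Church, B. Farb, Representation theory and homological stability, *Adv. Math.* 245 (2013).

[CP] T. Church, A. Putman, Generating the Johnson filtration, *Geom. Topol.* 19 (2015).

[D] A. Djament, Des propriétés de finitude des foncteurs polynomiaux, arXiv:1308.4698.

[H] N. Harman, Effective and infinite-rank superrigidity in the context of representation stability, arXiv:1902.05603.

[J] D. Johnson, The structure of the Torelli group III, *Topology* 24 (1985).

[K] N. Kawazumi, Cohomological aspects of Magnus expansions, arXiv:math/0505497.

[Ma] W. Magnus, Über $n$-dimensionale Gittertransformationen, *Acta Math.* 64 (1935).

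[Me] G. Mess, The Torelli groups for genus 2 and 3 surfaces, *Topology* 31 (1992).

[Mi] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.

[P] P. Patzt, Representation stability for filtrations of Torelli groups, *Math. Ann.* 372 (2018); arXiv:1608.06507.

[PS] A. Putman, S. Sam, Representation stability and finite linear groups, *Duke Math. J.* 166 (2017).

[S] T. Satoh, A survey of the Johnson homomorphisms of the automorphism groups of free groups and related topics, in *Handbook of Teichmüller Theory V*, EMS, 2016.
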